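\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\title[Local lifting and nuclearity for non-discrete groups]{Local lifting and nuclearity for C*-algebras of non-discrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof of Claim}.\space}{\hfill $\blacksquare$\par\medskip}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\Hi}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Li}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\mr}{\mathrm}
\newcommand{\Cr}{\mathrm C^*_r}
\newcommand{\Cc}{\mathrm C_{\mathrm c}}
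\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Ind}{\mathrm{Ind}}

\begin{document}

\begin{abstract}
A locally compact group is {\it inner amenable} if its conjugation representation has almost invariant vectors. All QSIN groups have this property. It is shown that an inner amenable group $G$ is amenable if and only if $\Cr(G)$ has the local lifting property (LLP). More generally, the LLP is equivalent to nuclearity for every reduced crossed product of an exact C*-algebra by an inner amenable group. The same equivalence is proved for the reduced C*-algebra of every second countable group whose group of components is elementary, and for reduced C*-algebras of Fell bundles over discrete groups with exact unit fibre. The groups are not assumed to be exact or to contain free subgroups.
\end{abstract}

\maketitle

\section{Introduction}

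Nuclearity and the local lifting property (LLP) can both be expressed through tensor norms. A C*-algebra $A$ is nuclear when $A\otimes_{\min}C=A\otimes_{\max}C$ for every C*-algebra $C$, and by a theorem of Kirchberg \cite{ki} it has the LLP when this holds for $C=\B(\ell^2)$. The full C*-algebra of $\F_2$ shows that the second property is strictly weaker. This paper concerns the question of whether the two properties can differ for the reduced C*-algebra of a locally compact group.

For a discrete group, nuclearity of $\Cr(G)$ is equivalent to amenability by Lance's theorem \cite{lance}. Connected groups show that this fails in general \cite{con}, but Lau and Paterson proved that it remains true for inner amenable groups \cite{lp}. Wiersma obtained an obstruction to the LLP in the non-discrete setting by showing that every representation of a closed subgroup of a QSIN group is weakly contained in the restriction of the representation it induces.

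\begin{theorem}[Wiersma \cite{wie}]\label{wie thm}
	If a QSIN group $G$ has a closed subgroup isomorphic to $\F_2$, then $\Cr(G)$ fails the LLP.
\end{theorem}

Two cases of the question have recently been settled. Exact C*-algebras with the LLP are nuclear, by work of Roydor \cite{roy2}, of Zhao, Dong and Tao \cite{zdt}, and of Awazu (see the account in \cite{roy2}). This covers exact groups. Discrete groups are covered by the following result.

\begin{theorem}[Zhao-Dong-Tao \cite{zdt}]\label{zdt thm}
	A discrete group $G$ is amenable if and only if $\Cr(G)$ has the LLP.
\end{theorem}

Our first theorem contains both Theorem \ref{wie thm} and Theorem \ref{zdt thm}. It shows that nuclearity may be weakened to the LLP in the characterization of Lau and Paterson, and in particular it determines exactly which QSIN groups have a reduced C*-algebra with the LLP.

\begin{theorem}\label{intro amenable}
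	A locally compact group $G$ is amenable if and only if it is inner amenable and $\Cr(G)$ has the LLP.
\end{theorem}

This is a special case of a result which allows coefficients and only asks for inner amenability of a quotient.

\begin{theorem}\label{intro crossed}
	Let a locally compact group $G$ act on a C*-algebra $D$. Suppose $N$ is a closed normal subgroup such that $G/N$ is inner amenable and $D\rtimes_rN$ is exact. Then $D\rtimes_rG$ has the LLP if and only if it is nuclear.
\end{theorem}

Since Theorem \ref{intro crossed} can be iterated, it reaches groups which are neither exact nor inner amenable. We write $G_0$ for the identity component of $G$.

\begin{theorem}\label{intro elementary}
	Let $G$ be a second countable locally compact group such that $G/G_0$ is elementary in the sense of Wesolek. Then $\Cr(G)$ has the LLP if and only if it is nuclear.
\end{theorem}

The proof of Theorem \ref{zdt thm} shows that the LLP forces the group to be exact, using weak expanders in the Cayley graph of a non-exact group. Fu, Li and Zhang \cite{flz} had reached the same conclusion from the LLP of the full C*-algebra, and Roydor \cite{roy1} from local embeddability of the reduced C*-algebra into $\mr C^*(\F_\infty)$. Roydor's results already yield Theorem \ref{intro crossed} when $G$ is discrete, $N$ is trivial and $D$ is unital. These arguments rely on the group unitaries belonging to the algebra. In our setting they are only multipliers, and the intermediate conclusion is false: $\mr C_0(G)\rtimes_rG$ is nuclear whether or not $G$ is exact.

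We therefore avoid the coarse geometry of the group. The tool which replaces it is a family of $k$-positive maps between different matrix models of $\Cr(\F_2)$. An algebra with the LLP cannot distinguish such maps from completely positive ones. We show that this remains so after adjoining an arbitrarily large matrix algebra which records position in the group. The outcome is a general nuclearity criterion, Theorem \ref{main thm}. In the last section it is also applied to Fell bundles and to Toeplitz algebras of semigroups.

We do not settle the question for all locally compact groups. For instance, the method gives no general answer for non-exact, non-discrete, compactly generated simple groups which are not inner amenable.

\section{Background and Notation}

\subsection{Tensor products and the local lifting property}

We use \cite{bo} as a general reference and write $\odot$ for the algebraic tensor product. By Kirchberg's theorem \cite{ki}, a C*-algebra $A$ has the LLP if and only if $A\otimes_{\min}\B(\ell^2)=A\otimes_{\max}\B(\ell^2)$. In that case the same equality holds with any injective von Neumann algebra, such as a product of matrix algebras, in place of $\B(\ell^2)$. Nuclear C*-algebras have the LLP, and the LLP is unaffected by adjoining a unit. Nuclearity will be verified with the following test.

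\begin{theorem}[Zhao-Dong-Tao {\cite[Theorem 3.1]{zdt}}]\label{test}
	A C*-algebra $A$ is nuclear if and only if $A\otimes_{\min}\Cr(\F_2)=A\otimes_{\max}\Cr(\F_2)$.
\end{theorem}

\subsection{Inner amenable groups and elementary groups}\label{classes}

Let $\lambda$ and $\rho$ be the left and right regular representations of a locally compact group $G$. The conjugation representation is $\gamma(s)=\lambda(s)\rho(s)$. We call $G$ {\it inner amenable} if there are unit vectors $f_i\in\mr L^2(G)$ such that $\|\gamma(s)f_i-f_i\|\to0$ uniformly on compact sets. This is equivalent to the existence of a conjugation invariant mean on $\mr L^\infty(G)$.

Amenable groups and discrete groups are inner amenable. So is every QSIN group: if $(e_i)$ is a quasi-central bounded approximate identity for $\mr L^1(G)$, take $f_i=(|e_i|/\|e_i\|_1)^{1/2}$. Lau and Paterson \cite{lp} showed that an inner amenable group whose von Neumann algebra is injective is amenable.

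The {\it elementary} groups of Wesolek \cite{wes} form the smallest class of second countable totally disconnected locally compact groups which contains the profinite and the discrete ones, contains $G$ whenever it contains a closed normal subgroup $N$ with $G/N$ profinite or discrete, and is closed under countable increasing unions of open subgroups.

\subsection{Reduced crossed products}\label{crossed}

Let $\alpha$ be a continuous action of $G$ on a C*-algebra $D$, represented faithfully and nondegenerately on $\Hi$. On $\Li=\mr L^2(G,\Hi)$ put
$$(\pi(d)\zeta)(h)=\alpha_h^{-1}(d)\zeta(h),\qquad (u_s\zeta)(h)=\zeta(s^{-1}h).$$
We identify $b\in\Cc(G,D)$ with the operator $\int_G\pi(b(s))u_s\,ds$, whose norm is at most $\|b\|_1$. The closure of these operators is $D\rtimes_rG$.

For a closed subgroup $N$, the reduced form of Green's imprimitivity theorem (see \cite{green,qs}) states that $(D\otimes\mr C_0(G/N))\rtimes_rG$ is Morita equivalent to $D\rtimes_rN$. Hence one of these algebras is exact if the other is.

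\subsection{Matrix models for the free group}

Let $|w|$ be the word length on $\F_2$. Haagerup \cite{haag} proved that $w\mapsto r^{|w|}$ is positive definite for $0<r<1$, and that
\begin{equation}\label{RD}
	\|\lambda(g)\|\leq(j+1)\|g\|_2
\end{equation}
whenever $g\in\C\F_2$ is supported on the words of length $j$.

By a theorem of Haagerup and Thorbj\o rnsen \cite{ht}, there are unitary representations $U_n$ of $\F_2$ on spaces $\C^{d_n}$ such that $\|U_n(g)\|\to\|\lambda(g)\|$ for all $g\in\C\F_2$. We fix such a sequence and write $\M_n=\B(\C^{d_n})$, with normalized trace $\tr$. It is convenient to set $U_\infty=\lambda$ and $\M_\infty=\Cr(\F_2)$. For $a=\sum_wb_w\otimes w\in A\odot\C\F_2$, let
$$a_n=\sum_wb_w\otimes U_n(w)\in A\otimes_{\min}\M_n\qquad(n\in\N\cup\{\infty\}).$$
The sequence $(U_n)$ embeds $\Cr(\F_2)$ into $\prod\M_n/\bigoplus\M_n$. By the definition of exactness, it follows that
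\begin{equation}\label{strong}
	\limsup_n\|a_n\|=\|a_\infty\|\qquad\text{whenever $A$ is exact.}
\end{equation}
Moreover $\tr\,U_n(w)\to0$ for $w\neq e$, because $\Cr(\F_2)$ has a unique tracial state \cite{powers}.

\section{Main result}

In the following criterion, $p_x$ should be thought of as the projection onto vectors located at $x$, and $f_x$ as a record of that location.

\begin{theorem}\label{main thm}
	Let $B\subset\B(\Li)$ be a C*-algebra with a dense $*$-subalgebra $B_0$. Suppose that for every finite set $F\subset B_0$ and every $\epsilon>0$ there are pairwise orthogonal projections $(p_x)_{x\in X}$ on $\Li$ with sum $1$, unit vectors $(f_x)_{x\in X}$ in a Hilbert space $\K$, and a complete contraction $\Phi\colon B\to B\otimes_{\min}\B(\K)$ with the following properties.
	\begin{itemize}
		\item[(a)] For every $b\in B_0$, we have $\sup_x\#\{x':p_xbp_{x'}\neq0\}<\infty$.
		\item[(b)] The isometry $J\colon\Li\to\Li\otimes\K$ given by $J\zeta=\sum_xp_x\zeta\otimes f_x$ satisfies $\|J^*\Phi(b)J-b\|<\epsilon$ for all $b\in F$.
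		\item[(c)] If $Y\subset X$ is finite and $P_Y$ is the projection onto $\mr{span}\{f_x:x\in Y\}$, then the map $B\to\B(\Li\otimes\K)$ given by $b\mapsto(1\otimes P_Y)\Phi(b)(1\otimes P_Y)$ factors through an exact C*-algebra by complete contractions.
	\end{itemize}
	If $B$ has the LLP, then $B$ is nuclear.
\end{theorem}

We need two lemmas. The first is a finite form of Kirchberg's theorem, obtained by a standard ultrafilter argument. Local positivity is also used to bound maximal norms from below in \cite{flz}.

Let $A$ be a unital C*-algebra and $E\subset A$ a subspace containing $1$. An {\it $E$-state} on $A\odot M_d$ is a linear functional $\varphi$ such that $b\mapsto\varphi(b\otimes1)$ is a state of $A$ and $\varphi(z^*z)\geq0$ for all $z\in E\odot M_d$.

\begin{lemma}\label{local lemma}
	Let $A$ be a unital C*-algebra with the LLP and $A_0$ a dense unital $*$-subalgebra. Given $c_1,\ldots,c_l\in A_0$ and $\epsilon>0$, there is a finite dimensional subspace $E\subset A_0$ containing $1$ such that
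	$$\Big|\varphi\Big(\sum_ic_i\otimes y_i\Big)\Big|\leq\Big\|\sum_ic_i\otimes y_i\Big\|+\epsilon$$
	for every $d$, every $E$-state $\varphi$ on $A\odot M_d$, and all contractions $y_1,\ldots,y_l\in M_d$.
\end{lemma}

\begin{proof}
	Suppose not. For each finite dimensional $E\subset A_0$ containing $1,c_1,\ldots,c_l$, choose an $E$-state $\varphi_E$ on $A\odot M_{d(E)}$ and an element $z_E=\sum_ic_i\otimes y_{i,E}$ for which the inequality fails. The functional $y\mapsto\varphi_E(1\otimes y)$ is a state. So for $b\in E$ the Cauchy-Schwarz inequality gives
	$$|\varphi_E(b\otimes y)|^2\leq\varphi_E(b^*b\otimes1)\,\varphi_E(1\otimes yy^*)\leq\|b\|^2\|y\|^2.$$
	Let $\mathcal U$ be a cofinal ultrafilter on the directed set of these subspaces, and let $\M=\prod_EM_{d(E)}$. By the estimate above, the formula
	$$\varphi(b\otimes(y_E))=\lim_{\mathcal U}\varphi_E(b\otimes y_E)\qquad(b\in A_0)$$
	is well defined and extends by continuity in $b$ to $A\odot\M$. The resulting functional is unital and is nonnegative on all elements $z^*z$. It therefore extends to a state of $A\otimes_{\max}\M=A\otimes_{\min}\M$.

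	For $I\in\mathcal U$, apply this state to the element whose coordinates are $z_E$ for $E\in I$ and $0$ otherwise. This gives $\lim_{\mathcal U}|\varphi_E(z_E)|\leq\sup_{E\in I}\|z_E\|$. Hence $\lim_{\mathcal U}|\varphi_E(z_E)|\leq\lim_{\mathcal U}\|z_E\|$, contrary to the choice of the $z_E$.
\end{proof}

The second lemma compares two matrix models. It is essential that no relation between $m$ and $n$ is imposed. The idea of playing these models against rapidly decaying positive definite functions on a free group also occurs in \cite[Section 4]{zdt}.

\begin{lemma}\label{k lemma}
	Let $k\in\N$, let $S\subset\F_2$ be finite, and let $\epsilon>0$. There is $n_0$ such that, whenever $n_0\leq m<\infty$ and $n_0\leq n\leq\infty$, there is a unital $k$-positive map $\Theta\colon\M_m\to\M_n$ with
	$$\|\Theta(U_m(w))-U_n(w)\|<\epsilon\qquad(w\in S).$$
\end{lemma}

\begin{proof}
	Choose $0<r<1$ and $\eta>0$ so that $r^{|w|}/(1+2\eta)>1-\epsilon$ for $w\in S$. Then choose $R\geq\max_{w\in S}|w|$ with $k\sum_{j>R}(j+1)^2r^j<\eta$. Define $*$-preserving maps $\Theta_{m,n}\colon\M_m\to\M_n$ by
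	$$\Theta_{m,n}(y)=2\eta\,\tr(y)1+\sum_{|w|\leq R}r^{|w|}\,\tr\big(yU_m(w)^*\big)\,U_n(w).$$
	We first show that $\Theta_{m,n}$ is $k$-positive when $m$ and $n$ are both large.

	Otherwise there are $m_i,n_i\to\infty$, where $n_i=\infty$ is allowed, and positive elements $Y_i\in M_k\otimes\M_{m_i}$ such that $(\id\otimes\Theta_{m_i,n_i})(Y_i)$ is not positive. After adding a small multiple of $1$ to $Y_i$ and multiplying on both sides by a positive invertible element of $M_k\otimes1$, we may assume that $(\id\otimes\tr)(Y_i)=1$. Each matrix entry of the map $y\mapsto(\id\otimes\tr)(Y_i(1\otimes y))$ is then a functional of norm at most $1$. Put
	$$\phi_i(w)=(\id\otimes\tr)\big(Y_i(1\otimes U_{m_i}(w)^*)\big)\in M_k.$$
	The kernel
	$$\phi_i(vw^{-1})=(\id\otimes\tr)\big((1\otimes U_{m_i}(v))^*\,Y_i\,(1\otimes U_{m_i}(w))\big)$$
	is positive definite. Passing to a subsequence, we may assume that $\phi_i$ converges pointwise to a positive definite function $\phi\colon\F_2\to M_k$.

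	Let $\psi$ be a matrix entry of $\phi$. If $g$ is supported on the words of length $j$, then \eqref{RD} gives
	$$\Big|\sum_wg(w)\psi(w)\Big|\leq\lim_i\Big\|\sum_wg(w)U_{m_i}(w)^*\Big\|\leq(j+1)\|g\|_2.$$
	So the restriction of $\psi$ to these words has $\ell^2$-norm at most $j+1$. A second application of \eqref{RD} shows that
	$$\Big\|\sum_{|w|=j}\phi(w)\otimes\lambda(w)\Big\|\leq k(j+1)^2.$$
	Thus $\sum_jr^j\sum_{|w|=j}\phi(w)\otimes\lambda(w)$ converges in norm. Its sum is positive, since its matrix $[r^{|vw^{-1}|}\phi(vw^{-1})]_{v,w}$ is a product of positive definite kernels. Consequently the self-adjoint element
	$$t=\sum_{|w|\leq R}r^{|w|}\phi(w)\otimes w\in M_k\odot\C\F_2$$
	satisfies $t_\infty\geq-\eta$. Applying \eqref{strong} to $\|t_\infty\|1-t$, we obtain $t_{n_i}\geq-\frac32\eta$ for large $i$. On the other hand,
	$$\big\|(\id\otimes\Theta_{m_i,n_i})(Y_i)-(2\eta+t_{n_i})\big\|\leq\sum_{|w|\leq R}\|\phi_i(w)-\phi(w)\|\to0.$$
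	So $(\id\otimes\Theta_{m_i,n_i})(Y_i)$ is positive for large $i$, a contradiction.

	Since $\tr\,U_m(w)\to0$ for $w\neq e$, we have
	$$\|\Theta_{m,n}(1)-(1+2\eta)\|\to0,\qquad\|\Theta_{m,n}(U_m(w))-r^{|w|}U_n(w)\|\to0\quad(w\in S\setminus\{e\})$$
	as $m\to\infty$, uniformly in $n$. Hence $\Theta=\Theta_{m,n}(1)^{-1/2}\,\Theta_{m,n}(\cdot)\,\Theta_{m,n}(1)^{-1/2}$ has the required properties for all large $m$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main thm}]
	Let $A=B+\C1$ and $A_0=B_0+\C1$. Then $A$ has the LLP and contains $B$ as an ideal. Fix a self-adjoint element
	$$a=\sum_{w\in S}b_w\otimes w\in B_0\odot\C\F_2,\qquad\sum_{w\in S}\|b_w\|\leq1.$$
	Write $\|a\|_{\max}$ for its norm in $B\otimes_{\max}\Cr(\F_2)\subset A\otimes_{\max}\Cr(\F_2)$. We will prove that
	$$\|a\|_{\max}\leq\liminf_n\|a_n\|\qquad\text{and}\qquad\limsup_n\|a_n\|\leq\|a_\infty\|.$$

	\begin{claim}\label{first claim}
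		$\|a\|_{\max}\leq\liminf_m\|a_m\|$.
	\end{claim}

	\begin{claimproof}
		Let $\omega$ be a state of $A\otimes_{\max}\Cr(\F_2)$ with $|\omega(a)|=\|a\|_{\max}$, and let $\epsilon>0$. Apply Lemma \ref{local lemma} to the $b_w$ and $\epsilon$ to obtain a subspace $E$, with basis $e_1,\ldots,e_k$. For all large $m$, Lemma \ref{k lemma} with $n=\infty$ provides a unital $k$-positive map $\Theta\colon\M_m\to\Cr(\F_2)$ associated with $S$ and $\epsilon$.

		If $z=\sum_ie_i\otimes y_i\in E\odot\M_m$, then the matrix $[\Theta(y_i^*y_j)]$ is positive. So $(\id\otimes\Theta)(z^*z)$ is a sum of elements of the form $v^*v$ with $v\in A\odot\Cr(\F_2)$. Therefore $\varphi=\omega\circ(\id\otimes\Theta)$ is an $E$-state, and
		$$\|a\|_{\max}\leq|\varphi(a_m)|+\epsilon\leq\|a_m\|+2\epsilon.$$
		This proves the claim.
	\end{claimproof}

	For the second inequality the order of the choices matters. Fix $\epsilon>0$. Take $(p_x)$, $(f_x)$ and $\Phi$ as in the hypothesis, with
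	$$\sum_{w\in S}\|J^*\Phi(b_w)J-b_w\|<\epsilon.$$
	Choose $z_w\in B_0\odot\B(\K)$ with $\sum_{w\in S}\|z_w-\Phi(b_w)\|<\epsilon$. After rescaling, we can write
	$$z_w=\sum_ic_i\otimes t_{w,i},\qquad c_i\in B_0,\qquad\sum_{w\in S}\|t_{w,i}\|\leq1.$$
	Let $E\subset A_0$ be given by Lemma \ref{local lemma} for the $c_i$ and $\epsilon$, and let $e_1,\ldots,e_l$ be a basis of $E$. By (a), there is $k_0\in\N$ which bounds the cardinalities of all the sets
	$$X_x=\{x'\in X:p_xe_ip_{x'}\neq0\text{ for some }i\}.$$
	Let $n_0$ be given by Lemma \ref{k lemma} for $k=lk_0$, $S$ and $\epsilon$.

	Now fix $n$ with $n_0\leq n<\infty$, a finite set $Y\subset X$, and a unit vector $\xi\in\big(\sum_{x\in Y}p_x\big)\Li\otimes\C^{d_n}$. Put $\K_Y=P_Y\K$. By (c) and \eqref{strong}, we can choose $m\geq n_0$, depending on $Y$, so that
	$$\Big\|\sum_w(1\otimes P_Y)\Phi(b_w)(1\otimes P_Y)\otimes U_m(w)\Big\|\leq\|a_\infty\|+\epsilon.$$
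	The element
	$$z=\sum_w(1\otimes P_Y)z_w(1\otimes P_Y)\otimes U_m(w)\in A\odot\big(\B(\K_Y)\otimes\M_m\big)$$
	then satisfies
	\begin{equation}\label{small}
		\|z\|\leq\|a_\infty\|+2\epsilon.
	\end{equation}
	It has the form $\sum_ic_i\otimes y_i$, where the $y_i$ are contractions in the matrix algebra $\B(\K_Y)\otimes\M_m$.

	Let $\Theta\colon\M_m\to\M_n$ be the $k$-positive map from Lemma \ref{k lemma}. Set $\xi'=(J\otimes1)\xi\in\Li\otimes\K_Y\otimes\C^{d_n}$, and define a functional on $A\odot(\B(\K_Y)\otimes\M_m)$ by
	$$\varphi(v)=\big\langle(\id\otimes\id\otimes\Theta)(v)\xi',\xi'\big\rangle.$$
	The dimension of $\K_Y$ may be far larger than $k$, so $\id\otimes\Theta$ need not be positive. Nevertheless, the following holds.

	\begin{claim}\label{state claim}
		The functional $\varphi$ is an $E$-state.
	\end{claim}

	\begin{claimproof}
		Since $\Theta$ is unital, $b\mapsto\varphi(b\otimes1)$ is a vector state. Let $v=\sum_ie_i\otimes v_i$ with $v_i\in\B(\K_Y)\otimes\M_m$, and put $\eta_{i,x}=(p_xe_i\otimes1\otimes1)\xi'$. As $\sum_xp_x=1$,
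		\begin{equation}\label{blocks}
			\varphi(v^*v)=\sum_{x\in X}\ \sum_{i,j=1}^l\big\langle\big(1\otimes(\id\otimes\Theta)(v_i^*v_j)\big)\eta_{j,x},\eta_{i,x}\big\rangle.
		\end{equation}
		Fix $x$. By the definition of $J$, all the vectors $\eta_{i,x}$ lie in $\Li\otimes W_x\otimes\C^{d_n}$, where
		$$W_x=\mr{span}\{f_{x'}:x'\in X_x\cap Y\},\qquad\dim W_x\leq k_0.$$
		In the inner sum of \eqref{blocks} we may therefore replace each $v_i^*v_j$ by its compression to $W_x\otimes\C^{d_m}$. These compressions form a positive element of $M_l\otimes\B(W_x)\otimes\M_m$. Since $\Theta$ is $lk_0$-positive, the inner sum is nonnegative. Hence $\varphi(v^*v)\geq0$.
	\end{claimproof}

	\begin{claim}\label{last claim}
		$\|a_n\|\leq\|a_\infty\|+6\epsilon$.
	\end{claim}

	\begin{claimproof}
		Since $1\otimes P_Y\otimes1$ fixes $\xi'$,
		$$\varphi(z)=\sum_w\big\langle\big(J^*z_wJ\otimes\Theta(U_m(w))\big)\xi,\xi\big\rangle.$$
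		Here $\sum_w\|J^*z_wJ-b_w\|<2\epsilon$, the map $\Theta$ is contractive, and $\|\Theta(U_m(w))-U_n(w)\|<\epsilon$. It follows that $|\varphi(z)-\langle a_n\xi,\xi\rangle|\leq3\epsilon$. By Claim \ref{state claim}, the choice of $E$, and \eqref{small},
		$$|\langle a_n\xi,\xi\rangle|\leq|\varphi(z)|+3\epsilon\leq\|z\|+4\epsilon\leq\|a_\infty\|+6\epsilon.$$
		As $Y$ varies, the vectors $\xi$ are dense in the unit sphere of $\Li\otimes\C^{d_n}$. Since $a_n$ is self-adjoint, the claim follows.
	\end{claimproof}

	Claim \ref{last claim} holds for every $n\geq n_0$, and $\epsilon$ was arbitrary. Together with Claim \ref{first claim}, this gives $\|a\|_{\max}\leq\|a_\infty\|$. By scaling and the C*-identity, the maximal and minimal norms agree on $B_0\odot\C\F_2$, which is dense in $B\otimes_{\max}\Cr(\F_2)$. So $B$ is nuclear by Theorem \ref{test}.
\end{proof}

\section{Crossed products and group C*-algebras}

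We now verify the hypotheses of Theorem \ref{main thm} for crossed products. The map $\Phi$ is a smoothed version of the dual coaction. Inner amenability supplies an approximate left inverse for it, much as in Anantharaman-Delaroche's work on exactness \cite{ad}.

\begin{proof}[Proof of Theorem \ref{intro crossed}]
	We only need to show that the LLP implies nuclearity. Represent $B=D\rtimes_rG$ on $\Li$ as in Section \ref{crossed}, and let $B_0=\Cc(G,D)$. Put $Q=G/N$ and $\K=\mr L^2(Q)$, and let $q\colon G\to Q$ be the quotient map. In this proof $\lambda$, $\rho$ and $\gamma$ are the representations of $Q$ on $\K$. We regard $\Li\otimes\K$ as $\mr L^2(G,\Hi\otimes\K)$.

	Define a unitary $W$ on $\Li\otimes\K$ by $(W\zeta)(h)=(1\otimes\lambda(q(h)))\zeta(h)$, and put $\delta(b)=W(b\otimes1)W^*$ for $b\in B$. Then
	$$\delta(b)=\int_G\pi(b(s))u_s\otimes\lambda(q(s))\,ds\qquad(b\in B_0).$$
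	For $f\in\K$, define $J_f\colon\Li\to\Li\otimes\K$ by
	$$(J_f\zeta)(h)=\zeta(h)\otimes\rho(q(h))^{-1}f.$$
	Then $\|J_f\|=\|f\|$ and $J_f^*(\pi(d)\otimes1)J_{f'}=\langle f',f\rangle\pi(d)$. Since $\lambda$ and $\rho$ commute, we also have
	$$(u_s\otimes\lambda(q(s)))J_f=J_{\gamma(q(s))f}\,u_s,\qquad(1\otimes\lambda(c))J_f=J_{\lambda(c)f}$$
	for $s\in G$ and $c\in\Cc(Q)$. In particular,
	\begin{equation}\label{inverse}
		J_f^*\delta(b)J_f=\int_G\langle\gamma(q(s))f,f\rangle\,\pi(b(s))u_s\,ds\qquad(b\in B_0).
	\end{equation}

	Let $F\subset B_0$ be finite and let $\eta>0$. By inner amenability there is a unit vector $f\in\Cc(Q)$ such that $\|\gamma(q(s))f-f\|<\eta$ for all $s$ in the supports of the elements of $F$. Choose $c\in\Cc(Q)$ with $\|c\|_1=1$ and $\|\lambda(c)f-f\|<\eta$, and define the complete contraction
	$$\Phi(b)=(1\otimes\lambda(c))^*\,\delta(b)\,(1\otimes\lambda(c)).$$
	The function $s\mapsto\lambda(c)^*\lambda(q(s))\lambda(c)$ is norm continuous. A partition of unity on $\supp\,b$ therefore shows that $\Phi(b)\in B\otimes_{\min}\B(\K)$ for $b\in B_0$, and hence for all $b\in B$.

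	Next choose a symmetric, relatively compact, open neighbourhood $V$ of the identity in $Q$ such that $\|\rho(v)f-f\|<\eta$ for $v\in V^2$. Let $X\subset Q$ be maximal subject to the sets $Vx$, $x\in X$, being pairwise disjoint. Then the sets $V^2x$ cover $Q$. If $\mu$ is a right Haar measure and $C\subset Q$ is relatively compact, then
	\begin{equation}\label{count}
		\#(X\cap Cy)\leq\mu(VC)/\mu(V)\qquad(y\in Q).
	\end{equation}
	Well-order $X$ and put $Q_x=V^2x\setminus\bigcup_{x'<x}V^2x'$. These Borel sets partition $Q$, and by \eqref{count} each compact set meets only finitely many of them. Let $p_x$ be multiplication by the indicator function of $q^{-1}(Q_x)$, and let $f_x=\rho(x)^{-1}f$. We check the three conditions of Theorem \ref{main thm}.

	(a) Let $b\in B_0$ and $C=q(\supp\,b)$. If $p_xbp_{x'}\neq0$, then $Q_x$ meets $CQ_{x'}$, and so $x'\in V^2C^{-1}V^2x$. By \eqref{count}, the number of such $x'$ is bounded independently of $x$.

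	(b) If $q(h)=vx$ with $v\in V^2$, then $\|\rho(q(h))^{-1}f-f_x\|=\|\rho(v)^{-1}f-f\|<\eta$. Hence $\|J-J_f\|\leq\eta$, and so $\|(1\otimes\lambda(c))J-J_f\|\leq2\eta$. By \eqref{inverse},
	$$\|J^*\Phi(b)J-b\|\leq4\eta\|b\|+\eta\|b\|_1\qquad(b\in F).$$
	This is smaller than any prescribed $\epsilon$ when $\eta$ is small enough.

	(c) Let $\mr C_0(Q)$ act on $\K$ by multiplication operators $M_\chi$. Conjugation by $W^*$ carries the covariant pair $(\pi\otimes M,\,u\otimes(\lambda\circ q))$ to the regular covariant pair associated with the faithful representation of $D\otimes\mr C_0(Q)$ on $\Hi\otimes\K$. So the operators $(1\otimes M_\chi)\delta(b)$ lie in a C*-algebra $\mathcal A\subset\B(\Li\otimes\K)$ isomorphic to $(D\otimes\mr C_0(Q))\rtimes_rG$. This algebra is exact because $D\rtimes_rN$ is.

	Given a finite set $Y\subset X$, choose $\chi\in\Cc(Q)$ with $0\leq\chi\leq1$ which equals $1$ on the supports of the functions $\lambda(c)f_x$, $x\in Y$. The contraction $T=1\otimes\lambda(c)P_Y$ satisfies $(1\otimes M_\chi)T=T$. Thus
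	$$(1\otimes P_Y)\Phi(b)(1\otimes P_Y)=T^*\big((1\otimes M_\chi)\delta(b)\big)T,$$
	which is a factorization through $\mathcal A$ by complete contractions.

	Theorem \ref{main thm} now completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro amenable}]
	An amenable group is inner amenable, and its reduced C*-algebra is nuclear and so has the LLP. Conversely, suppose that $G$ is inner amenable and $\Cr(G)$ has the LLP. Theorem \ref{intro crossed} with $D=\C$ and $N=\{e\}$ shows that $\Cr(G)$ is nuclear. The von Neumann algebra of $G$ is then injective, and $G$ is amenable by the theorem of Lau and Paterson.
\end{proof}

\begin{corollary}
	A QSIN group $G$ is amenable if and only if $\Cr(G)$ has the LLP.
\end{corollary}

To iterate Theorem \ref{intro crossed}, we need to pass the LLP to subgroups. As in \cite{wie}, this is done by inducing a representation and then restricting it. For open or normal subgroups the required weak containment is classical, and we check that it holds in the presence of a commuting algebra.

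\begin{lemma}\label{subgroup lemma}
	Let $H$ be an open subgroup or a closed normal subgroup of a locally compact group $G$. If $\Cr(G)$ has the LLP, then so does $\Cr(H)$.
\end{lemma}

\begin{proof}
	Let $\pi$ be a representation of $H$ which is weakly contained in $\lambda_H$, and let $\sigma$ be a unital representation of $\B(\ell^2)$ on $\Hi_\pi$ which commutes with $\pi$. For finitely many $g_i\in\Cc(H)$ and $y_i\in\B(\ell^2)$, we must show that
	$$\Big\|\sum_i\pi(g_i)\sigma(y_i)\Big\|\leq\Big\|\sum_i\lambda_H(g_i)\otimes y_i\Big\|.$$
	In both cases $G/H$ has an invariant measure. So $\tilde\pi=\Ind_H^G\pi$ acts by left translation on the completion of the space of continuous functions $\zeta\colon G\to\Hi_\pi$ which satisfy $\zeta(sh)=\pi(h)^{-1}\zeta(s)$ and have compact support modulo $H$. The norm is given by $\|\zeta\|^2=\int_{G/H}\|\zeta(s)\|^2\,d\dot s$, and the values $\zeta(e)$ are dense in $\Hi_\pi$ (see \cite{kt}). Applying $\sigma$ pointwise gives a representation $\tilde\sigma$ which commutes with $\tilde\pi$.

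	The representation $\tilde\pi$ is weakly contained in $\Ind_H^G\lambda_H\cong\lambda_G$. By the LLP, $\tilde\pi$ and $\tilde\sigma$ define a nondegenerate representation of $\Cr(G)\otimes_{\min}\B(\ell^2)$. Extend it to the multiplier algebra. Since $\lambda_G|_H$ is weakly contained in $\lambda_H$, the operator $\tilde T=\sum_i\tilde\pi|_H(g_i)\tilde\sigma(y_i)$ satisfies
	$$\|\tilde T\|\leq\Big\|\sum_i\lambda_G|_H(g_i)\otimes y_i\Big\|\leq\Big\|\sum_i\lambda_H(g_i)\otimes y_i\Big\|.$$
	It remains to prove that $\|\sum_i\pi(g_i)\sigma(y_i)\|\leq\|\tilde T\|$. If $H$ is open, this follows by restricting $\tilde T$ to the functions supported on $H$.

	If $H$ is normal, then $(\tilde T\zeta)(s)=T(s)\zeta(s)$, where
	$$T(s)=\sum_i\Big(\int_Hg_i(h)\pi(s^{-1}hs)\,dh\Big)\sigma(y_i)$$
	is norm continuous in $s$. Given $0\leq t<\|T(e)\|$, choose $\zeta$ with $\|T(e)\zeta(e)\|>t\|\zeta(e)\|$. The set of $s$ such that $\|T(s)\zeta(s)\|>t\|\zeta(s)\|$ is open, right $H$-invariant and nonempty. Multiplying $\zeta$ by a nonzero function in $\Cc(G/H)$ supported in the image of this set shows that $\|\tilde T\|\geq t$. Hence $\|\tilde T\|\geq\|T(e)\|$, as required.
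\end{proof}

Let $\mathcal E$ be the smallest class of locally compact groups with the following properties.
\begin{enumerate}
	\item[(i)] If $\Cr(G)$ is exact, then $G\in\mathcal E$.
	\item[(ii)] If $N\in\mathcal E$ is a closed normal subgroup of $G$ and $G/N$ is inner amenable, then $G\in\mathcal E$.
	\item[(iii)] If $G$ is a directed union of open subgroups belonging to $\mathcal E$, then $G\in\mathcal E$.
\end{enumerate}

\begin{theorem}\label{class thm}
	If $G\in\mathcal E$ and $\Cr(G)$ has the LLP, then $\Cr(G)$ is nuclear.
\end{theorem}

\begin{proof}
	We show that the class of groups for which the implication holds satisfies (i)--(iii). Suppose that $\Cr(G)$ has the LLP.

	In case (i), apply Theorem \ref{intro crossed} with $D=\C$ and $N=G$. In case (ii), $\Cr(N)$ has the LLP by Lemma \ref{subgroup lemma}, so it is nuclear by the assumption on $N$. Then $\Cr(G)$ is nuclear by Theorem \ref{intro crossed}. In case (iii), the same lemma shows that the reduced C*-algebras of the given open subgroups are nuclear. Their directed union is dense in $\Cr(G)$, which is therefore nuclear.
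\end{proof}

\begin{proof}[Proof of Theorem \ref{intro elementary}]
	Consider the second countable totally disconnected groups $Q$ such that every second countable $G$ with $G/G_0\cong Q$ belongs to $\mathcal E$. By Connes' theorem \cite[Corollary 6.9]{con}, $\Cr(G_0)$ is always nuclear, so $G_0\in\mathcal E$. Profinite and discrete groups are inner amenable, so by (ii) they are among these $Q$. Taking preimages in $G$ and using (ii) and (iii), we see that this class of groups $Q$ is closed under the two operations in Section \ref{classes}. It therefore contains every elementary group, and Theorem \ref{class thm} applies.
\end{proof}

\section{Graded C*-algebras}

Theorem \ref{main thm} also applies to algebras which are graded by a discrete group but contain no unitaries representing it.

\begin{theorem}\label{graded thm}
	Let $\Gamma$ be a discrete group, $\Li=\bigoplus_{x\in\Gamma}\Li_x$ a Hilbert space, and $B\subset\B(\Li)$ a C*-algebra. Put
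	$$B_g=\{b\in B:b\Li_x\subset\Li_{gx}\text{ for all }x\in\Gamma\}.$$
	Suppose that the spaces $B_g$ span a dense subspace of $B$ and that $B_e$ is exact. Then $B$ has the LLP if and only if it is nuclear.
\end{theorem}

\begin{proof}
	Take the span of the $B_g$ as the dense $*$-subalgebra. Let $p_x$ be the projection onto $\Li_x$ and let $f_x=\delta_x\in\ell^2(\Gamma)$. Condition (a) of Theorem \ref{main thm} is clear.

	Put $W=\sum_xp_x\otimes\lambda(x)$ and $\Phi(b)=W(b\otimes1)W^*$. Then $\Phi(b)=b\otimes\lambda(g)$ for $b\in B_g$, so $\Phi$ takes values in $B\otimes_{\min}\B(\ell^2(\Gamma))$. Since $J\zeta=W(\zeta\otimes\delta_e)$, we have $J^*\Phi(b)J=b$. This gives (b).

	For finite $Y\subset\Gamma$, the compression $(1\otimes P_Y)\Phi(b)(1\otimes P_Y)$ lies in the C*-algebra
	$$\mathcal A_Y=\Big\{\sum_{x,y\in Y}b_{x,y}\otimes e_{x,y}:b_{x,y}\in B_{xy^{-1}}\Big\}.$$
	The torus $\mathbb T^Y$ acts on $\mathcal A_Y$ by conjugation with diagonal matrices, and the fixed point algebra is a finite direct sum of copies of $B_e$. A C*-algebra is exact when its fixed point algebra under a compact group is exact \cite[Theorem 4.5.2]{bo}. So $\mathcal A_Y$ is exact and (c) holds.
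\end{proof}

\begin{corollary}
	The LLP is equivalent to nuclearity for each of the following C*-algebras.
	\begin{itemize}
		\item[(a)] The reduced cross-sectional algebra of a Fell bundle over a discrete group with exact unit fibre. This includes reduced crossed products of exact C*-algebras by partial actions.
		\item[(b)] The C*-algebra generated by the left translations on $\ell^2(P)$, where $P$ is a submonoid of a group.
	\end{itemize}
\end{corollary}

\begin{proof}
	For (a), use the regular representation induced from a faithful representation of the unit fibre (see \cite{exel}). For (b), let $\Li_x=\C\delta_x$ for $x\in P$ and $\Li_x=0$ otherwise. Then $B_e$ consists of diagonal operators, so it is commutative and hence exact.
\end{proof}

The following example shows that these results do not extend to all reduced groupoid C*-algebras.

\begin{example}
	Willett \cite{wil} constructed an \'etale groupoid $\mathcal G$ for which there is an exact sequence
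	$$0\to I\to\Cr(\mathcal G)\to\mr C^*(\F_2)\to0,$$
	where $I$ is a direct sum of finite dimensional C*-algebras. The quotient is not nuclear, so neither is $\Cr(\mathcal G)$. Consider the canonical map from $\Cr(\mathcal G)\otimes_{\max}\B(\ell^2)$ to $\Cr(\mathcal G)\otimes_{\min}\B(\ell^2)$. Since $\mr C^*(\F_2)$ has the LLP, its kernel lies in $I\otimes_{\max}\B(\ell^2)$. Since $I$ is nuclear, the kernel is zero. Thus $\Cr(\mathcal G)$ has the LLP without being nuclear.
\end{example}

\end{document}
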